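\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\title{Optimal Blow-up Rates for Logistic Equations\\ with Rough Refuges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\bbb}{\mathfrak b}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
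\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{\textbf{Mathematics Subject Classification (2020):} 35J61, 35B40, 47D06, 31B05.}
\footnotetext{\textbf{Keywords:} degenerate logistic equation; rough domains; blow-up rate; Stein--Weiss inequality; Wolff snowflake}

\begin{abstract}
Arendt and Daners proved that the positive solution of an abstract degenerate logistic equation becomes unbounded as the parameter $\lambda$ approaches the end point $\lambda^*$ of the interval of existence. We prove optimal lower bounds for the rate, with no regularity of the domain, the weight or its zero set. For an absorption term of order $q$ the solution grows at least like $(\lambda^*-\lambda)^{-\kappa}$, where $\kappa=1$ for general operators and $\kappa=q/(q-1)$ for self-adjoint ones. For the Laplacian in dimension $N$ with $(N-2)q\leq N$ we obtain $\kappa=(q+1)/(q-1)$, the rate of a smooth refuge. All three rates are attained. The last bound holds for all $q$ if and only if $N\leq2$: in higher dimensions and for large $q$ we construct a fractal refuge with a strictly smaller exponent.
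\end{abstract}

\section{Introduction}
A population governed by a logistic law can become arbitrarily large at a finite growth rate if its habitat contains a region without competition. We study this effect for the equation
\begin{equation}
  \label{eq:log}
  Au=\lambda u-m(x)g(x,u)u
\end{equation}
on a bounded domain $\Omega\subseteq\mathbb R^N$. Here $-A$ generates a positive semigroup, $g(x,\cdot)$ increases to infinity, and the weight $m\geq0$ may vanish on a set $\Omega_0$, called the \emph{refuge}. Extending a line of work that includes \cite{Ou,DLG}, Arendt and Daners \cite[Theorem~7.1]{AD} showed, without any regularity of $\Omega$ or $\Omega_0$, that \eqref{eq:log} has a positive solution $u_\lambda$ exactly for $\lambda$ in an interval $(\lambda_1(0),\lambda^*)$. The solution is unique and stable, and $\|u_\lambda\|_\infty\to\infty$ as $\lambda\uparrow\lambda^*$. Klimsiak \cite{Kl} has since obtained existence and uniqueness without the smoothing assumptions on the semigroup. Neither result gives a rate for the blow-up.

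More is known about the blow-up if the refuge is smooth. For second order operators, pointwise growth in the refuge and on its boundary is studied in \cite{GGLS,LS,DH}. In \cite{BGL} the normalised solutions of a fully nonlinear equation are shown to converge to the principal eigenfunction of a $C^2$ refuge. Irregular refuges are treated in \cite{DLG} and, for periodic problems, in \cite{DZ}. We are not aware of an earlier rate that is valid for every measurable refuge.

Our purpose is to replace the last assertion of the theorem of Arendt and Daners by optimal quantitative ones. Suppose that $\lambda^*<\infty$ and that $g(x,\xi)\xi$ grows at most like $\xi^q$. Under the hypotheses of their theorem we prove in Theorem~\ref{thm:main} that all Lebesgue norms of $u_\lambda$ are comparable and that
\begin{equation}
  \label{eq:rates}
  \|u_\lambda\|_1\geq\frac{c}{(\lambda^*-\lambda)^{\kappa}},\qquad
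  \kappa=
  \begin{cases}
    1&\text{for every $A$,}\\[2pt]
    \dfrac q{q-1}&\text{if $A$ is self-adjoint,}\\[8pt]
    \dfrac{q+1}{q-1}&\text{if $A=-\Delta$ and $(N-2)q\leq N$.}
  \end{cases}
\end{equation}
Each of the three rates is attained within its class, for every admissible $q$. In the self-adjoint case we also describe the profile of $u_\lambda$ and give an asymptotically exact relation between $\lambda$ and the size of $u_\lambda$.

The third case is the deepest. It applies to Dirichlet, Robin and Neumann conditions, and says that no bounded weight, however irregular, gives a slower rate than one that jumps across a smooth interface. It covers all $q$ in the plane, $q\leq3$ in dimension three, and the classical Verhulst equation $q=2$ up to dimension four. One might expect the condition on $q$ to be unnecessary. We show in Theorem~\ref{thm:snowflake} that it cannot be omitted in any dimension $N\geq3$: there is an absolute constant $q_*$ such that for $q>q_*$ some refuge has a strictly smaller exponent. We do not decide whether the smooth rate is universal for $N/(N-2)<q\leq q_*$, nor do we find the best exponent for $q>q_*$.

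In Section~\ref{sec:limit} we describe $\lambda^*$ and introduce a positive functional that takes the place of the normal derivative on $\partial\Omega_0$. Section~\ref{sec:gradient} contains two interior estimates. One is a pointwise gradient bound, proved by rescaling in the spirit of \cite{PQS}. The other adapts the subharmonicity theorem of Stein and Weiss \cite{SW} to measurable sets. The main theorem is proved in Section~\ref{sec:logistic}, and Section~\ref{sec:examples} shows that it is optimal. The counterexample in Section~\ref{sec:snowflake} is a variant of the snowflakes that Wolff \cite{Wo} introduced to study harmonic measure; see also \cite{LVV}.

\section{The limit eigenvalue problem}
\label{sec:limit}
Throughout, $\Omega\subseteq\mathbb R^N$ is open, bounded and connected, and $E=L^p(\Omega)$ with $1\leq p<\infty$. For elements of $E$ or $E'$ we write $u>0$ if $u\geq0$ and $u\neq0$. As in \cite[Section~7]{AD}, the operator $-A$ generates a positive, irreducible, holomorphic $C_0$-semigroup $(T(t))_{t\geq0}$ on $E$ that is ultra-contractive and locally smoothing. The last two properties mean that $T(t)E\subseteq C(\Omega)\cap L^\infty(\Omega)$ for $t>0$, and that for each $x\in\Omega$ there are $t>0$ and $w\in E$ with $[T(t)w](x)\neq0$.

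We use the following facts from \cite[Sections~2--4]{AD}. The resolvent of $A$ is compact. For $k\in L^\infty(\Omega)$ the operator $A+k$ has a principal eigenvalue $\lambda_1(k)$, which is strictly increasing in $k$. The corresponding eigenvector is bounded and strictly positive, and the dual operator has a positive eigenvector for the same eigenvalue.

We fix $0<m\in L^\infty(\Omega)$, set $\Omega_0:=\{m=0\}$ and assume from now on that
\begin{equation*}
  \lambda^*:=\lim_{\gamma\to\infty}\lambda_1(\gamma m)<\infty .
\end{equation*}

\begin{proposition}[Dual limit eigenvector]
  \label{prop:dual}
  There exists $0<\psi\in E'$ with $m\psi=0$ and $\langle\lambda^*v-Av,\psi\rangle\geq0$ for all $0\leq v\in D(A)$.
\end{proposition}
\begin{proof}
  Let $\psi_n>0$ be the eigenvector of $(A+nm)'$ for $\lambda_1(nm)$ with $\|\psi_n\|=1$. A subsequence converges weak$^*$ to some $\psi\geq0$. For $\omega>-\lambda_1(0)$ the operator $R:=(\omega I+A)^{-1}$ is positive and compact, and $\psi_n\leq(\omega+\lambda^*)R'\psi_n$. Since $R'\psi_n\to R'\psi$ in norm, we have $\psi\neq0$. If $0\leq v\in D(A)$, then
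  \begin{equation*}
    0\leq n\langle mv,\psi_n\rangle=\langle\lambda_1(nm)v-Av,\psi_n\rangle .
  \end{equation*}
  Letting $n\to\infty$ gives the inequality. Dividing by $n$ first gives $\langle mv,\psi\rangle=0$, and a strictly positive $v$ shows that $m\psi=0$.
\end{proof}

For the rest of this section let $A$ be self-adjoint on $E=L^2(\Omega)$, with closed form $\aaa$ and form domain $V$. We write $\aaa(v):=\aaa(v,v)$, fix $\omega>-\lambda_1(0)$ and set $(u,v)_V:=\aaa(u,v)+\omega(u,v)$. The embedding of $V$ into $L^2(\Omega)$ is compact. By the Beurling--Deny criterion, $v^\pm\in V$ and $\aaa(v^+,v^-)\leq0$ for all $v\in V$. We define
\begin{equation*}
  \bbb(u,v):=\aaa(u,v)-\lambda^*(u,v),\quad
  V_0:=\{v\in V\colon mv=0\},\quad
  \NN:=\{v\in V_0\colon\bbb(v)=0\}.
\end{equation*}
For $\varphi\in\NN$ we call $\mu_\varphi:=-\bbb(\varphi,\cdot)\in V'$ the \emph{flux} of $\varphi$. For the Laplacian, a smooth refuge inside $\Omega$ and $\varphi\geq0$ it is the measure $|\nabla\varphi|\,d\sigma$ on $\partial\Omega_0$. Part (i) below is a familiar fact about large potentials; compare \cite{AB}.

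\begin{proposition}[Limit eigenspace and flux]
  \label{prop:flux}
  \leavevmode
  \begin{enumerate}[\upshape (i)]
  \item $\NN$ is a non-zero finite dimensional space, and $\mu_\varphi$ vanishes on $V_0$ for all $\varphi\in\NN$.
  \item The orthogonal projection $P$ of $L^2(\Omega)$ onto $\NN$ is positive.
  \item If $0\leq\varphi\in\NN$ and $0\leq v\in V$, then $\mu_\varphi(v)\geq0$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (i) For $v\in V_0$ we have $\aaa(v)\geq\lambda_1(\gamma m)\|v\|_2^2$ for all $\gamma$, so $\bbb\geq0$ on $V_0$. By the Cauchy--Schwarz inequality $\NN$ is the kernel of $\bbb$ on $V_0$. It is finite dimensional by the compactness of the embedding. The normalised principal eigenvectors $v_n$ of $A+nm$ satisfy $\aaa(v_n)+n\int mv_n^2\leq\lambda^*$. Hence they have a weak limit point in $V$, which lies in $\NN$ and has $L^2$-norm one.

  (ii) If $v\in\NN$, then $0\leq\bbb(|v|)\leq\bbb(v)=0$, so $|v|\in\NN$. For $f\geq0$ the function $|Pf|$ is at least as close to $f$ as $Pf$ is. Thus $Pf=|Pf|$.

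  (iii) Let $t>0$ and $y:=\varphi-tv$. Then $y^+\in V_0$ and $y^-\leq tv$. Therefore
  \begin{equation*}
    2t\mu_\varphi(v)+t^2\bbb(v)=\bbb(y)\geq\bbb(y^+)+\bbb(y^-)\geq-(\lambda^*-\lambda_1(0))t^2\|v\|_2^2 .
  \end{equation*}
  Divide by $t$ and let $t\downarrow0$.
\end{proof}

\begin{definition}[Energy of the flux]
  \label{def:Phi}
  Let $q>1$ and $W:=\{v\in V\colon\int m|v|^{q+1}<\infty\}$. For $\varphi\in\NN$ let $z\in W$ be the minimiser of the strictly convex, coercive functional $\frac12\|z\|_V^2+\frac1{q+1}\int m|z|^{q+1}-\mu_\varphi(z)$. It satisfies
  \begin{equation}
    \label{eq:z}
    (z,v)_V+\int_\Omega m|z|^{q-1}zv\,dx=\mu_\varphi(v)\qquad\text{for all }v\in W.
  \end{equation}
  We set $\Phi(\varphi):=\mu_\varphi(z)=\|z\|_V^2+\int m|z|^{q+1}$.
\end{definition}

\section{Interior estimates for the gradient}
\label{sec:gradient}
We need two local facts about the Laplacian. Neither involves the geometry of the refuge. The first bounds the gradient at a point by the value of the function at the same point.

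\begin{lemma}[Gradient estimate]
  \label{lem:gradient}
  Let $q>1$ with $(N-2)q\leq N$, let $K>0$, and let $B$ be a ball. Put $d:=\dist(\cdot\,,\partial B)$. There exists $C>0$ such that
  \begin{equation*}
    d\,|\nabla U|\leq CU^{(q+1)/2}\quad\text{in }B
  \end{equation*}
  for all $U\in C^1(\bar B)$ with $U\geq1$ and $-KU\leq\Delta U\leq KU^q$ in the sense of distributions.
\end{lemma}
\begin{proof}
  Set $\alpha:=2/(q-1)$, so that $\alpha\geq N-2$, and $v:=U^{-1/\alpha}\leq1$. We have to bound $d|\nabla v|$. Assume that there are functions $U_n$ for which $L_n:=\max d|\nabla v_n|\to\infty$, the maximum being attained at $x_n$. Let
  \begin{equation*}
    \ell_n:=\frac{v_n(x_n)}{|\nabla v_n(x_n)|}\leq\frac{d(x_n)}{L_n},\qquad
    \tilde v_n(y):=\frac{v_n(x_n+\ell_ny)}{v_n(x_n)}\quad\text{for }|y|\leq L_n/2 .
  \end{equation*}
  Then $\tilde v_n(0)=|\nabla\tilde v_n(0)|=1$ and $|\nabla\tilde v_n|\leq2$. The function $\tilde U_n:=\tilde v_n^{-\alpha}$ satisfies
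  \begin{equation}
    \label{eq:rescaled}
    -\eps_n\tilde U_n\leq\Delta\tilde U_n\leq\eps_n\tilde U_n^q,\qquad
    \eps_n:=K|\nabla v_n(x_n)|^{-2}\to0 .
  \end{equation}
  A subsequence of $(\tilde v_n)$ converges locally uniformly to a function $\tilde v\geq0$ on $\mathbb R^N$ with Lipschitz constant at most $2$. Let $Z$ be its zero set. The function $\tilde U:=\tilde v^{-\alpha}$ is continuous with values in $(0,\infty]$. By \eqref{eq:rescaled} and interior estimates, $\tilde U_n\to\tilde U$ in $C^1_{\loc}(\mathbb R^N\setminus Z)$. Thus $\tilde U$ is harmonic off $Z$ and $\nabla\tilde U(0)\neq0$. As $\tilde U=\infty$ on $Z$, it is a positive non-constant superharmonic function on $\mathbb R^N$. This is impossible if $N\leq2$.

  Let $N\geq3$. By Liouville's theorem $Z\neq\emptyset$. For $z\in Z$ and $|y-z|\leq1$ we have
  \begin{equation*}
    \tilde U(y)\geq(2|y-z|)^{-\alpha}\geq2^{-\alpha}|y-z|^{2-N}.
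  \end{equation*}
  Up to a dimensional factor, the mass of the Riesz measure $-\Delta\tilde U$ at $z$ is the limit as $\rho\downarrow0$ of $\rho^{N-2}$ times the mean of $\tilde U$ over $\partial B(z,\rho)$. Hence every point of $Z$ carries at least a fixed positive mass, and so $Z$ is discrete. Choose a closed ball about some $z\in Z$ that contains no other point of $Z$. On its boundary the $\tilde U_n$ are uniformly bounded. By the first inequality in \eqref{eq:rescaled} and the maximum principle they are uniformly bounded in the ball. This contradicts $\tilde U_n(z)\to\infty$.
\end{proof}

Stein and Weiss \cite{SW} proved that $|\nabla f|^s$ is subharmonic if $f$ is harmonic and $s\geq(N-2)/(N-1)$. We need a version for an equation that holds only almost everywhere on a measurable set. To keep the critical exponent we add a term of order zero, much as in \cite{We}.

\begin{lemma}[Stein--Weiss inequality on measurable sets]
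  \label{lem:sw}
  Let $\lambda>0$ and $0<s\leq1$ with $(2-s)(N-1)\leq N$. Let $f\in C^1(\Omega)\cap H^2_{\loc}(\Omega)$ be strictly positive with $\Delta f+\lambda f=0$ almost everywhere on $\Omega_0$. Then $v:=(|\nabla f|^2+\lambda f^2/N)^{s/2}$ satisfies
  \begin{equation*}
    \int_\Omega\nabla v\cdot\nabla\zeta\,dx\leq\lambda\int_\Omega v\zeta\,dx
  \end{equation*}
  for every $0\leq\zeta\in H^1(\Omega)\cap L^\infty(\Omega)$ that has compact support and vanishes almost everywhere outside $\Omega_0$.
\end{lemma}
\begin{proof}
  Put $\rho:=v^{1/s}$ and $S:=D^2f+(\lambda f/N)I$. Then $\rho\nabla\rho=S\nabla f$. Almost everywhere on $\Omega_0$ the symmetric matrix $S$ has trace zero, so that $S:D^2f=|S|^2$ and $|S\xi|^2\leq\frac{N-1}N|S|^2|\xi|^2$ for all $\xi\in\mathbb R^N$.

  The field $X:=\zeta\rho^{s-2}\nabla f$ is in $H^1$, has compact support and vanishes almost everywhere outside $\Omega_0$. Hence $DX$ vanishes almost everywhere there as well. Using $\int D^2f:DX=\int\Delta f\dive X$ we obtain
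  \begin{equation*}
    \int_\Omega S:DX=-\frac{N-1}N\lambda\int_\Omega f\dive X
    =\frac{N-1}N\lambda\int_\Omega\nabla f\cdot X\leq\lambda\int_\Omega v\zeta .
  \end{equation*}
  On the other hand, almost everywhere
  \begin{equation*}
    S:DX=\frac1s\nabla v\cdot\nabla\zeta+\zeta\rho^{s-2}\bigl(|S|^2-(2-s)\rho^{-2}|S\nabla f|^2\bigr).
  \end{equation*}
  The last term is non-negative by the condition on $s$, and the claim follows.
\end{proof}

\section{Blow-up for the logistic equation with degeneracy}
\label{sec:logistic}
We keep the assumptions from the beginning of Section~\ref{sec:limit} and let $g$ be as in \cite[Section~7]{AD}. Thus $g$ and $\partial g/\partial\xi$ are continuous on $\bar\Omega\times[0,\infty)$, $g(\cdot\,,0)=0$, $\partial g/\partial\xi>0$ on $\Omega\times[0,\infty)$, and $g(x,\xi)\to\infty$ as $\xi\to\infty$, locally uniformly in $\Omega$.

By \cite[Theorem~7.1, Propositions~7.3 and~7.4]{AD}, for $\lambda_1(0)<\lambda<\lambda^*$ equation \eqref{eq:log} has a unique solution $0<u_\lambda\in D(A)$. It is bounded, continuous, strictly positive and increasing in $\lambda$, and
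\begin{equation}
  \label{eq:known}
  u_\lambda\leq e^{\lambda}T(1)u_\lambda,\qquad
  \lambda=\lambda_1\bigl(mg(\cdot\,,u_\lambda)\bigr).
\end{equation}
For $q>1$ we consider the growth conditions
\begin{enumerate}[(G1)]
\item $g(x,\xi)\leq C(1+\xi^{q-1})$ for all $x\in\Omega$ and $\xi\geq0$;
\item $g(x,\xi)/\xi^{q-1}\to1$ as $\xi\to\infty$, uniformly in $x\in\Omega$.
\end{enumerate}
The second implies the first. An example is $g(x,\xi)=(1+\xi)^{q-1}-1$.

We call $A$ a \emph{realisation of $-\Delta$} if it is self-adjoint and non-negative on $L^2(\Omega)$, if $H_0^1(\Omega)\subseteq V\hookrightarrow H^1(\Omega)$, and if $\aaa(u,v)=\int\nabla u\cdot\nabla v$ for all $u\in V$ and $v\in H_0^1(\Omega)$. This includes the Dirichlet, Robin and Neumann problems on rough domains from \cite[Section~8]{AD}. We abbreviate
\begin{equation*}
  \delta:=\lambda^*-\lambda,\qquad M:=\|u_\lambda\|_2 .
\end{equation*}
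Estimates are meant for $\lambda$ close to $\lambda^*$, with constants $c,C>0$ independent of $\lambda$.

\begin{theorem}
  \label{thm:main}
  We have $\|u_\lambda\|_\infty\leq C\|u_\lambda\|_1$, so that every Lebesgue norm of $u_\lambda$ is comparable to $M$. Moreover:
  \begin{enumerate}[\upshape (i)]
  \item $M\geq c\,\delta^{-1}$.
  \item Let $A$ be self-adjoint. Then $\|u_\lambda-Pu_\lambda\|_V\leq C\delta^{1/2}M$. If {\upshape(G1)} holds, then
    \begin{equation*}
      M\geq c\,\delta^{-q/(q-1)}.
    \end{equation*}
  \item If $A$ is self-adjoint and {\upshape(G2)} holds, then $\delta M^2/\Phi(Pu_\lambda)\to1$ as $\lambda\uparrow\lambda^*$.
  \item Let $A$ be a realisation of $-\Delta$ and assume {\upshape(G1)}. If $(N-2)q\leq N$, then
    \begin{equation*}
      M\geq c\,\delta^{-(q+1)/(q-1)}.
    \end{equation*}
    Otherwise $M\geq c\,\delta^{-(\bar q+1)/(q-1)}$ with $\bar q=N/(N-2)$.
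  \end{enumerate}
\end{theorem}

If $\NN$ is spanned by a single $\varphi_0>0$ with $\|\varphi_0\|_2=1$, then (ii) and (iii) say that $u_\lambda=t(\varphi_0+o(1))$ in $V$, where $t=(u_\lambda,\varphi_0)$ satisfies $\lambda^*-\lambda\sim t^{-2}\Phi(t\varphi_0)$. The right hand side comes from the coercive problem \eqref{eq:z}, which does not involve $\lambda$.

The proof is divided into four propositions. We often write $u$ for $u_\lambda$ and $g(u)$ for $g(\cdot\,,u)$.

\begin{proposition}[General operators]
  The norm estimate and assertion {\upshape(i)} hold.
\end{proposition}
\begin{proof}
  By the closed graph theorem $T(1)$ is bounded from $E$ to $L^\infty(\Omega)$. Hence \eqref{eq:known} gives $\|u\|_\infty\leq C\|u\|_p\leq C\|u\|_\infty^{1-1/p}\|u\|_1^{1/p}$, which is the norm estimate. Let $\psi$ be as in Proposition~\ref{prop:dual}. As $m\psi=0$ we have
  \begin{equation*}
    0<\delta\langle u_\lambda,\psi\rangle=\langle\lambda^*u_\lambda-Au_\lambda,\psi\rangle .
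  \end{equation*}
  The right hand side is non-decreasing in $\lambda$, because $u_\lambda$ is increasing. This proves (i).
\end{proof}

Now let $A$ be self-adjoint. We write $\varphi:=Pu\geq0$ and $w:=u-\varphi$. Note that $w=u$ on $\{m>0\}$. The weak form of \eqref{eq:log} becomes
\begin{equation}
  \label{eq:w}
  \aaa(w,v)-\lambda(w,v)+\int_\Omega mg(u)uv\,dx=\mu_\varphi(v)-\delta(\varphi,v)
  \qquad\text{for all }v\in V.
\end{equation}
We set $Y:=\|w\|_V^2+\int mg(u)u^2$.

\begin{proposition}[Energy balance]
  \label{prop:energy}
  As $\lambda\uparrow\lambda^*$ we have $Y\to\infty$, $\|w\|_2^2=o(Y)$ and $\delta M^2/Y\to1$. Moreover, assertion {\upshape(ii)} holds.
\end{proposition}
\begin{proof}
  Since $\aaa(u)\leq\lambda M^2$, the functions $u/M$ form a relatively compact subset of the positive part of the unit sphere of $L^2(\Omega)$. Hence $(u,e)\geq cM$, where $e$ is the principal eigenvector of $A$. As $e$ is bounded and $\int mg(u)ue=(\lambda-\lambda_1(0))(u,e)$, we get $\int mg(u)u\geq cM$. Thus for every $t>0$
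  \begin{equation*}
    Y\geq t\Bigl(cM-\int_{\{u\leq t\}}mg(u)u\,dx\Bigr).
  \end{equation*}
  The choice $t=1$ shows that $Y\to\infty$. Under (G1) the integral is at most $C(t+t^q)$. In that case $t=\eps M^{1/q}$ with a small fixed $\eps$ gives
  \begin{equation}
    \label{eq:Y-lower}
    Y\geq cM^{1+1/q}.
  \end{equation}

  Suppose that $w/\sqrt Y\to\bar w$ weakly in $V$, strongly in $L^2(\Omega)$ and almost everywhere along a sequence $\lambda_n\uparrow\lambda^*$. Every sequence has a subsequence of this kind. We have $\int mg(u)w^2/Y\leq1$, and $g(u)\to\infty$ almost everywhere on $\{m\bar w\neq0\}$. By Fatou's lemma $\bar w\in V_0$. Since $\bar w$ is orthogonal to $\NN$, taking $v=\bar w$ in \eqref{eq:w} gives $\aaa(w,\bar w)=\lambda(w,\bar w)$. Dividing by $\sqrt Y$ and passing to the limit we find $\bar w\in\NN$. Hence $\bar w=0$, and so $\|w\|_2^2=o(Y)$.

  Taking $v=\varphi$ in \eqref{eq:w} gives $\mu_\varphi(w)=\delta\|\varphi\|_2^2$. Taking $v=w$ then gives
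  \begin{equation*}
    Y-(\lambda+\omega)\|w\|_2^2=\delta\|\varphi\|_2^2=\delta M^2-\delta\|w\|_2^2 .
  \end{equation*}
  Therefore $\delta M^2/Y\to1$. Now (ii) follows from $\|w\|_V^2\leq Y$ and \eqref{eq:Y-lower}.
\end{proof}

\begin{proposition}[Exact asymptotics]
  Assertion {\upshape(iii)} holds.
\end{proposition}
\begin{proof}
  Put $h:=g(u)u-u^q$. By (G2) we have $|h|\leq\eps u^q+C_\eps$ for every $\eps>0$. As $Y\to\infty$ this implies
  \begin{equation}
    \label{eq:h}
    \int_\Omega m|h|^{1+1/q}=o(Y),\qquad
    \|w\|_V^2+\int_\Omega m|w|^{q+1}=Y+o(Y).
  \end{equation}
  Let $z$ be as in Definition~\ref{def:Phi}. We subtract \eqref{eq:z} from \eqref{eq:w} and take $v=w-z$. By the monotonicity inequality for $t\mapsto|t|^{q-1}t$,
  \begin{equation*}
    \|v\|_V^2+2^{1-q}\int_\Omega m|v|^{q+1}\leq\bigl((\lambda+\omega)w-\delta\varphi,v\bigr)-\int_\Omega mhv .
  \end{equation*}
  By Proposition~\ref{prop:energy} both $\|w\|_2^2$ and $\delta^2\|\varphi\|_2^2$ are $o(Y)$. Young's inequality and \eqref{eq:h} therefore show that the left hand side is $o(Y)$. The triangle inequality in $V$ and in $L^{q+1}(m\,dx)$ now gives $\Phi(\varphi)=Y+o(Y)$.
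\end{proof}

We come to the Laplacian. If the solutions grew too slowly, then Lemma~\ref{lem:gradient} would make their normalised gradients small when integrated against the limiting flux. Lemma~\ref{lem:sw} shows that this forces the flux to vanish.

\begin{proposition}[The Laplacian]
  Assertion {\upshape(iv)} holds.
\end{proposition}
\begin{proof}
  Let $\bar q:=q$ if $(N-2)q\leq N$ and $\bar q:=N/(N-2)$ otherwise. Put
  \begin{equation*}
    s:=\frac2{\bar q+1},\qquad\Theta:=M^{(q-1)/(\bar q-1)},\qquad f:=\frac uM .
  \end{equation*}
  Then $s$ satisfies the hypothesis of Lemma~\ref{lem:sw}, and $\Theta^{1-s}=M^{(q-1)/(\bar q+1)}$. Assume that (iv) fails, so that
  \begin{equation}
    \label{eq:contra}
    \delta\,\Theta^{1-s}\to0
  \end{equation}
  along a sequence $\lambda_n\uparrow\lambda^*$. We omit the index $n$. By (ii) and since $\dim\NN<\infty$, we may assume that $f\to\phi\in\NN$ in $V$ and $\nabla f\to\nabla\phi$ almost everywhere. Here $\phi\geq0$ and $\|\phi\|_2=1$. The functional $\mu:=\mu_\phi$ is positive, and testing \eqref{eq:log} with $\phi$ gives
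  \begin{equation}
    \label{eq:mu-f}
    \mu(f)=\delta(f,\phi)\leq\delta .
  \end{equation}
  Since $\Delta f$ is bounded for each $\lambda$, we have $f\in C^1(\Omega)\cap H^2_{\loc}(\Omega)$. Also $\lambda>0$, and $\Delta f+\lambda f=0$ almost everywhere on $\Omega_0$. Let $v$ be as in Lemma~\ref{lem:sw}, and fix $\eta\in C_c^\infty(\Omega)$ with $0\leq\eta\leq1$.

  (a) We show that $\mu(\eta^2v)\to0$. As $f\leq C$ and $\bar q\leq q$, condition (G1) gives $g(u)\leq C(1+(\Theta f)^{\bar q-1})$. Hence $U:=1+\Theta f$ satisfies $-\lambda^*U\leq\Delta U\leq CU^{\bar q}$. By Lemma~\ref{lem:gradient} we have $\Theta|\nabla f|\leq CU^{1/s}$ on $\supp\eta$, and clearly $\Theta f\leq U^{1/s}$. Thus $v\leq C\Theta^{-s}U$ on $\supp\eta$. The positivity of $\mu$ together with \eqref{eq:mu-f} and \eqref{eq:contra} gives
  \begin{equation*}
    0\leq\mu(\eta^2v)\leq C\bigl(\Theta^{-s}\mu(\eta^2)+\Theta^{1-s}\delta\bigr)\to0 .
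  \end{equation*}

  (b) Let $\eps>0$ and $\chi:=e^{-\phi/\eps}$. The function $\zeta:=\eps\eta^2(1-\chi)$ is admissible in Lemma~\ref{lem:sw}. By the product rule and an integration by parts,
  \begin{multline*}
    \int\nabla v\cdot\nabla\zeta=\aaa(\phi,\eta^2\chi v)+\frac1\eps\int\eta^2\chi v|\nabla\phi|^2\\
    -4\int\chi v\eta\nabla\eta\cdot\nabla\phi-\eps\int(1-\chi)v\Delta(\eta^2).
  \end{multline*}
  By Lemma~\ref{lem:sw} the left hand side is at most $\lambda^*\eps\int v$. On the right hand side we use
  \begin{gather*}
    \aaa(\phi,\eta^2\chi v)=\lambda^*(\phi,\eta^2\chi v)-\mu(\eta^2\chi v)\geq-\mu(\eta^2v),\\
    4\eta|\nabla\eta||\nabla\phi|\leq\frac1{2\eps}\eta^2|\nabla\phi|^2+8\eps|\nabla\eta|^2 .
  \end{gather*}
  Since $f$ is bounded in $H^1(\Omega)$, the integral $\int v$ is bounded. We arrive at
  \begin{equation*}
    \frac1{2\eps}\int_\Omega\eta^2\chi v|\nabla\phi|^2\leq\mu(\eta^2v)+C\eps
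  \end{equation*}
  with $C$ independent of $n$ and $\eps$. Let $n\to\infty$. By (a) and Fatou's lemma,
  \begin{equation}
    \label{eq:flat}
    \int_\Omega\eta^2\chi|\nabla\phi|^{2+s}\leq C\eps^2 .
  \end{equation}

  (c) As $\eta^2(1-\chi)\in V_0$ we have
  \begin{equation*}
    \mu(\eta^2)=\mu(\eta^2\chi)=\lambda^*\int\eta^2\chi\phi-\int\chi\nabla(\eta^2)\cdot\nabla\phi+\frac1\eps\int\eta^2\chi|\nabla\phi|^2 .
  \end{equation*}
  Let $\eps\downarrow0$. The first two terms tend to zero by dominated convergence, since $\nabla\phi=0$ almost everywhere on $\{\phi=0\}$. By H\"older's inequality and \eqref{eq:flat} the third is at most $C\eps^{4/(2+s)-1}$, which also tends to zero. Thus $\mu(\eta^2)=0$ for every $\eta$. Being positive, $\mu$ vanishes on $C_c^\infty(\Omega)$, that is, $\Delta\phi+\lambda^*\phi=0$ in $\Omega$. So $\phi$ is real analytic on the connected set $\Omega$. It vanishes on $\{m>0\}$, a set of positive measure, and hence $\phi=0$. This contradicts $\|\phi\|_2=1$.
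\end{proof}

\section{Examples with exact rates}
\label{sec:examples}
In this section and the next, $g$ is any function as above that satisfies (G2) for some $q>1$. We set
\begin{equation}
  \label{eq:exponents}
  \alpha:=\frac2{q-1},\quad s:=\frac2{q+1},\qquad\text{so that}\quad
  (1+\alpha)(1+s)=1+2\alpha,\quad\frac1{1-s}=\frac{q+1}{q-1}.
\end{equation}
We show that each of the three rates in \eqref{eq:rates} occurs.

\subsection{The Laplacian}
\label{sec:thick}
Let $-A$ be the Dirichlet Laplacian and take $\omega=0$. Let $F\subseteq\Omega$ be compact with non-empty interior and let $m=1_{\Omega\setminus F}$. Then $\lambda^*<\infty$. We assume that
\begin{equation}
  \label{eq:thick}
  |B(x,r)\setminus F|\geq cr^N\qquad\text{for all }x\in\partial F\text{ and }0<r\leq1 .
\end{equation}
If $0\leq\varphi\in\NN$, then $\mu_\varphi=\Delta\varphi+\lambda^*\varphi$ is positive and supported in $\partial F$. In particular $\varphi$ is a subsolution, so Caccioppoli's inequality and the local maximum principle \cite[Theorem~8.17]{GT} apply. The latter gives $\|\varphi\|_\infty\leq C\|\varphi\|_2$.

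Given such a $\varphi$ and $0<\rho_0<\min\{1,\dist(F,\partial\Omega)/40\}$, we extend $\varphi$ by zero and define
\begin{equation*}
  r(x):=\max\{\rho\in(0,\rho_0]\colon\varphi\leq\rho^{-\alpha}\text{ a.e.\ on }B(x,10\rho)\}.
\end{equation*}
This function is bounded away from zero and has Lipschitz constant at most $1/10$. Choose a maximal family of points $x_j\in\partial F$ for which the balls $B(x_j,r_j/4)$ are disjoint, where $r_j:=r(x_j)$. The family is finite. By the Lipschitz bound the balls $B(x_j,r_j)$ cover $\partial F$, and the overlap of the balls $B_j:=B(x_j,2r_j)$ is bounded in terms of $N$.

\begin{lemma}[Covering estimate]
  \label{lem:cover}
  We have $\Phi(\varphi)\leq C\sum_jr_j^{N-2-2\alpha}$, with $C$ independent of $\varphi$ and $\rho_0$.
\end{lemma}
\begin{proof}
  Put $e_j:=r_j^{N-2-2\alpha}$ and let $z$ be as in Definition~\ref{def:Phi}. Choose $\eta_j\in C_c^\infty(B_j)$ with $0\leq\eta_j\leq1$, $\eta_j=1$ on $B(x_j,r_j)$ and $|\nabla\eta_j|\leq C/r_j$. Since $\sum\eta_j\geq1$ near $\partial F$, we have $\Phi(\varphi)=\mu_\varphi(z)\leq\sum_j\mu_\varphi(\eta_j|z|)$. By Caccioppoli's inequality,
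  \begin{equation*}
    \|\nabla\varphi\|_{L^2(B_j)}+r_j^{-1}\|\varphi\|_{L^2(B_j)}\leq Ce_j^{1/2}.
  \end{equation*}
  By \eqref{eq:thick} and Poincar\'e's inequality with the mean taken over $B_j\setminus F$,
  \begin{equation*}
    r_j^{-1}\|z\|_{L^2(B_j)}\leq C\|\nabla z\|_{L^2(B_j)}+Cr_j^{N/2-1}\Bigl(r_j^{-N}\int_{B_j}m|z|^{q+1}\Bigr)^{1/(q+1)}.
  \end{equation*}
  Combining these with Young's inequality we get for every $\eps>0$
  \begin{align*}
    \mu_\varphi(\eta_j|z|)
    &\leq Ce_j^{1/2}\|\nabla z\|_{L^2(B_j)}+Ce_j^{q/(q+1)}\Bigl(\int_{B_j}m|z|^{q+1}\Bigr)^{1/(q+1)}\\
    &\leq\eps\int_{B_j}\bigl(|\nabla z|^2+m|z|^{q+1}\bigr)+C_\eps e_j .
  \end{align*}
  We sum over $j$. For small $\eps$ the integrals contribute at most $\Phi(\varphi)/2$.
\end{proof}

\begin{example}[Smooth refuge]
  Let $F$ be the closure of a smooth domain. Then $\NN$ is spanned by its first Dirichlet eigenfunction, so $\varphi:=Pu_\lambda\leq CM\dist(\cdot\,,\partial F)$. If $\rho_0=cM^{-1/(1+\alpha)}$ with $c$ small, then all $r_j$ equal $\rho_0$, and there are at most $C\rho_0^{1-N}$ of them. Theorem~\ref{thm:main}(iii), Lemma~\ref{lem:cover} and \eqref{eq:exponents} give $\delta M^2\leq C\rho_0^{-1-2\alpha}\leq CM^{1+s}$. Hence
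  \begin{equation*}
    M\leq C\delta^{-(q+1)/(q-1)}.
  \end{equation*}
\end{example}

\begin{remark}
  No upper bound holds for all weights, even if the refuge is a fixed ball. Let $\Omega=B(0,2)$ and $\eps_k\downarrow0$. Let $m=\eps_k$ where $1+\frac1{k+1}\leq|x|<1+\frac1k$, and $m=0$ where $|x|\leq1$. The first Dirichlet eigenvalues $\Lambda_k$ of $B(0,1+1/k)$ increase strictly to $\lambda^*$. For $\lambda\geq\Lambda_{k+1}$ we deduce from \eqref{eq:known} that $\Lambda_{k+1}-\Lambda_k\leq\eps_k\|g(u_\lambda)\|_\infty$. If $\eps_k$ decreases fast enough, then $u_\lambda$ blows up faster than any prescribed rate.
\end{remark}

\subsection{A self-adjoint non-local operator}
Let $\Omega=(-2,2)$, $F=[-1,1]$ and $m=1_{\Omega\setminus F}$. On the space $V$ of functions in $H^{1/4}(\mathbb R)$ that vanish outside $\Omega$ consider
\begin{equation*}
  \aaa(u,v):=\frac12\int_{\mathbb R}\int_{\mathbb R}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{3/2}}\,dx\,dy .
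\end{equation*}
The associated semigroup is that of a killed symmetric stable process. It has a bounded, continuous and strictly positive kernel \cite{CS}, so our assumptions hold. The elements of $\NN$ are eigenfunctions of the same operator on $(-1,1)$. Hence $\varphi:=Pu_\lambda$ satisfies $\|\varphi\|_\infty\leq CM$.

Multiplication by $1_F$ is bounded on $H^{1/4}(\mathbb R)$, see \cite{St}, and so $1_Fv\in V_0$ for all $v\in V$. Thus $\mu_\varphi(v)=-\aaa(\varphi,mv)=\int mhv$, where for $y\notin F$
\begin{equation*}
  h(y):=\int_F\frac{\varphi(x)}{|x-y|^{3/2}}\,dx\leq CM\dist(y,F)^{-1/2}.
\end{equation*}
As $1+1/q<2$, Young's inequality gives $\Phi(\varphi)\leq C\int mh^{1+1/q}\leq CM^{1+1/q}$. By Theorem~\ref{thm:main}(iii),
\begin{equation*}
  M\leq C\delta^{-q/(q-1)}.
\end{equation*}

\subsection{An operator that is not self-adjoint}
Let $\Omega=(0,4)$ and $m=1_{(1,4)}$. Put $\ell_1(u):=\int_2^3u$ and $\ell_4(u):=\int_0^1u$. On $L^2(\Omega)$ define $Au:=-u''$ on $(0,1)\cup(1,4)$. The domain consists of all $u\in C[0,4]$ that are in $H^2$ on both intervals and satisfy
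\begin{equation*}
  u(0)=0,\qquad u(1)=\ell_1(u),\qquad u(4)=\ell_4(u).
\end{equation*}
Let $A_0$ be the operator $-d^2/dx^2$ with Dirichlet conditions at $0,1,4$. For $i=1,4$ choose a smooth function $e_i$ that equals one at $i$, vanishes at the other two of these points, and is annihilated by $\ell_1$ and $\ell_4$. Then $Su:=u-\ell_1(u)e_1-\ell_4(u)e_4$ is invertible and maps $D(A)$ onto $D(A_0)$. The difference $SAS^{-1}-A_0$ is $A_0$-bounded and of finite rank. Hence $-A$ generates a holomorphic semigroup; see \cite[Section~III.2]{EN}.

For large $\omega$ the function $u=(\omega I+A)^{-1}f$ satisfies
\begin{equation*}
  u=(\omega I+A_0)^{-1}f+\ell_1(u)h_1+\ell_4(u)h_4 ,
\end{equation*}
where $h_i\geq0$ solves $h''=\omega h$ on both intervals and agrees with $e_i$ at $0,1,4$. Since $h_i\to0$ in $L^2$ as $\omega\to\infty$, a Neumann series shows that the resolvent is positive. If $f>0$, then $\ell_1(u)>0$ or $\ell_4(u)>0$, and the latter implies the former. So $u\geq\ell_1(u)h_1$ is strictly positive, and the semigroup is positive and irreducible. Since $D(A)$ embeds into $C[0,4]$ and contains a function that is strictly positive on $\Omega$, the semigroup is also ultra-contractive and locally smoothing.

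On $(0,1]$ the solution $u_\lambda$ is strictly positive and solves a linear equation. Hence $\lambda<\pi^2$ and $u_\lambda\leq Cu_\lambda(1)/(\pi^2-\lambda)$ there. In particular $\lambda^*\leq\pi^2$. On $(1,4)$ we have $u_\lambda''\geq\frac12u_\lambda^q-C$. The Keller--Osserman estimate \cite{Ke} bounds $u_\lambda$ on $[2,3]$, and thus $u_\lambda(1)\leq C$. Moreover $u_\lambda\leq\max\{C,u_\lambda(4)\}$ on $(1,4)$ by the maximum principle. As $u_\lambda(4)=\int_0^1u_\lambda$ we conclude that
\begin{equation*}
  M\leq C\delta^{-1}.
\end{equation*}

\section{A fractal refuge with slow blow-up}
\label{sec:snowflake}
We finally show that the smooth rate is not universal if $N\geq3$ and $q$ is large.

\begin{theorem}[Slow blow-up]
  \label{thm:snowflake}
  There exists $q_*<\infty$ with the following property. Let $N\geq3$, $q>q_*$, and let $-A$ be the Dirichlet Laplacian on $\Omega=B(0,2)$. Then there are a compact set $F\subseteq\Omega$ with non-empty interior and $\kappa<(q+1)/(q-1)$ such that, for $m=1_{\Omega\setminus F}$ and every $g$ satisfying {\upshape(G2)},
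  \begin{equation*}
    \|u_\lambda\|_\infty\leq C(\lambda^*-\lambda)^{-\kappa}.
  \end{equation*}
\end{theorem}

We corrugate the boundary repeatedly so that each step reduces $\int|\nabla h|^{1+s}\,d\sigma$ by a fixed factor, where $h$ is a positive solution vanishing on the boundary. The idea of iterating a third order effect that is absent in the plane is due to Wolff \cite{Wo}. We give the details because we need a moment estimate rather than a statement about dimension.

We write $x=(x',x_N)$ and denote the mean of a periodic function of $x'$ by $\langle\cdot\rangle$. For a smooth periodic $\beta$ on $\mathbb R^{N-1}$ let $H$ be the harmonic function on $\{x_N>\beta(x')\}$ that vanishes on the boundary and for which $H-x_N$ is bounded. We put
\begin{equation*}
  J(s):=\bigl\langle|\nabla H|^{1+s}\sqrt{1+|\nabla\beta|^2}\bigr\rangle ,
\end{equation*}
with $\nabla H$ evaluated on the graph of $\beta$.

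\begin{lemma}[Periodic corrugation]
  \label{lem:cell}
  There are $s_*\in(0,1)$ and a smooth periodic $\beta\geq0$, depending on $x_1,x_2$ only, such that $J(s)<1$ for all $0<s<s_*$ and all $N\geq3$.
\end{lemma}
\begin{proof}
  Let $k_1,k_2,k_3$ be unit vectors in the $(x_1,x_2)$-plane with sum zero, and let $a:=\sum_j\cos(k_j\cdot x')$. Then $-\Delta a=a$, and
  \begin{equation*}
    \langle|\nabla a|^2\rangle=\langle a^2\rangle,\qquad
    \langle a^3\rangle=\tfrac32,\qquad
    \langle a|\nabla a|^2\rangle=\tfrac12\langle a^3\rangle=\tfrac34 .
  \end{equation*}
  Take $\beta=ta$ with $|t|$ small. Let $h_2$ be the harmonic function that equals $a^2$ on $x_N=0$ and is bounded for $x_N>0$. It is a finite sum of exponentials. The harmonic function $x_N-te^{-x_N}a-t^2h_2$ is $O(t^3)$ in $C^3$ on the graph of $\beta$. By the maximum principle and Schauder estimates it differs from $H$ by $O(t^3)$ in $C^1$. On the graph we therefore have
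  \begin{equation*}
    G:=|\nabla H|\sqrt{1+t^2|\nabla a|^2}=\nabla H\cdot(-t\nabla a,1)=1+ta+t^2G_2+O(t^3),
  \end{equation*}
  where $G_2=(-\Delta)^{1/2}(a^2)-a^2+|\nabla a|^2$. As $(-\Delta)^{1/2}a=a$ we get $\langle aG_2\rangle=\frac34$. By the divergence theorem $J(0)=\langle G\rangle=1$. Hence
  \begin{align*}
    J'(0)&=\langle G\log G\rangle-\tfrac12\bigl\langle G\log(1+t^2|\nabla a|^2)\bigr\rangle\\
    &=\tfrac12t^2\bigl\langle a^2-|\nabla a|^2\bigr\rangle
    +t^3\bigl\langle aG_2-\tfrac16a^3-\tfrac12a|\nabla a|^2\bigr\rangle+O(t^4)
    =\tfrac18t^3+O(t^4).
  \end{align*}
  Fix a small $t<0$. Then $J(s)<1$ for small $s>0$. Adding a constant to $\beta$ does not change $J$, and $J$ does not depend on $N$.
\end{proof}

We set $q_*:=2/s_*-1$ and fix $q>q_*$, so that $s=2/(q+1)<s_*$. Let $Q:=\{x'\colon|x'|<1/4\}$.

\begin{lemma}[Localised corrugation]
  \label{lem:bump}
  There are $\theta<1$ and $b\in C_c^\infty(Q)$ with $0\leq b\leq1/4$ such that the following holds. Let $h$ be harmonic on $B(0,1)\cap\{x_N>b(x')\}$, vanish continuously on the graph of $b$, and satisfy $0\leq h\leq x_N$. Then $\int_\Gamma|\nabla h|^{1+s}\,d\sigma\leq\theta|Q|$, where $\Gamma$ is the graph of $b$ over $Q$.
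\end{lemma}
\begin{proof}
  Let $Q'$ be a smaller ball concentric with $Q$. Choose $\chi\in C_c^\infty(Q)$ with $0\leq\chi\leq1$ and $\chi=1$ on $Q'$. Put $b_k(x'):=\chi(x')\beta(kx')/k$, denote its graph over $Q$ by $\Gamma_k$, and let $h_k$ be any function as in the statement for $b=b_k$.

  The function $\tilde h_k(x):=kh_k(x/k)$ lies between $0$ and $x_N$ and vanishes on the graph of $\chi(\cdot/k)\beta$. For large $k$ the $C^2$-norm of this graph is bounded independently of $\chi$. Boundary estimates give $|\nabla h_k|\leq C$ on $\Gamma_k$ for such $k$, with $C$ independent of $\chi$.

  Let $y_k\in kQ'$ be periods of $\beta$ whose distance from $\partial(kQ')$ tends to infinity. By the same estimates a subsequence of $\tilde h_k(\cdot+(y_k,0))$ converges, locally in $C^1$ up to the boundary, to a harmonic function $h_\infty$ on $\{x_N>\beta\}$. It vanishes on the boundary, and $0\leq h_\infty\leq x_N$. Thus $h_\infty-H$ is bounded above, and $h_\infty\leq H$ by the Phragm\'en--Lindel\"of principle. In particular $|\nabla h_\infty|\leq|\nabla H|$ on the boundary. Since the $y_k$ and $h_k$ were arbitrary, summing over period cells gives
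  \begin{equation*}
    \limsup_{k\to\infty}\,\sup_{h_k}\int_{\Gamma_k}|\nabla h_k|^{1+s}\,d\sigma\leq J(s)|Q'|+C|Q\setminus Q'| .
  \end{equation*}
  The right hand side is less than $|Q|$ if $Q'$ is close to $Q$. Take $b=b_k$ with $k$ large.
\end{proof}

Call a bounded open set $D$ with smooth boundary \emph{$r$-regular} if each $z\in\partial D$ is the origin of Cartesian coordinates in which
\begin{equation*}
  D\cap B(0,r)=\{x_N>f(x')\}\cap B(0,r),\qquad f(0)=0,\quad\nabla f(0)=0,\quad|D^2f|\leq1/r .
\end{equation*}
Given $0<\eps\leq1/100$ choose a maximal family of disjoint balls $B(z_j,\eps r)$ with $z_j\in\partial D$. In the coordinates at each $z_j$ replace $f$ by $f+\eps r\,b(\cdot/\eps r)$. This changes $D$ only inside the balls $B(z_j,\eps r/2)$ and defines a set $D'\subseteq D$.

A ball of radius $\eps r/4$ either misses all these changes or lies in a single $B(z_j,\eps r)$. In the latter ball $\partial D'$ is a graph with bounded slope and second derivatives at most $C/(\eps r)$. Hence $D'$ is $\gamma r$-regular for some $\gamma\in(0,1/2)$ depending only on $N$, $b$ and $\eps$.

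\begin{lemma}[One step]
  \label{lem:step}
  Given $\Lambda>0$ there are $\eps\in(0,1/100]$ and $\vartheta\in(0,1)$ such that the following holds whenever $D$ is $r$-regular with $r\leq1$. Let $h\geq0$ and $h'\geq0$ be annihilated by $\Delta+\Lambda$ in the parts of $D$ and $D'$ within distance $r$ of $\partial D$. Suppose that they vanish continuously on $\partial D$ and $\partial D'$, respectively, and that $h'\leq h$. Then
  \begin{equation*}
    \int_{\partial D'}|\nabla h'|^{1+s}\,d\sigma\leq\vartheta\int_{\partial D}|\nabla h|^{1+s}\,d\sigma .
  \end{equation*}
\end{lemma}
\begin{proof}
  The function $h(x)e^{\sqrt\Lambda y}$ is harmonic in $(x,y)$, so the usual boundary estimates apply with uniform constants. Let $z\in\partial D$. The Carleson estimate \cite[Chapter~11]{CaS}, Harnack's inequality and Hopf's barrier give $h\leq Cr|\nabla h(z)|$ on $D\cap B(z,r/2)$. By the boundary Schauder estimate \cite[Section~8.11]{GT},
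  \begin{equation}
    \label{eq:schauder}
    |\nabla h(x)-\nabla h(z)|\leq C\Bigl(\frac{|x-z|}r\Bigr)^{1/2}|\nabla h(z)|
    \qquad\text{for }x\in\bar D\cap B(z,r/4).
  \end{equation}
  Let $\Gamma_j$ and $\Gamma_j'$ be the old and the new graph over $\eps rQ$ at $z_j$. We claim that for small $\eps$
  \begin{equation}
    \label{eq:patch}
    \int_{\Gamma_j'}|\nabla h'|^{1+s}\leq\frac{1+\theta}2\int_{\Gamma_j}|\nabla h|^{1+s},\qquad
    \int_{\Gamma_j}|\nabla h|^{1+s}\geq c\int_{\partial D\cap B(z_j,2\eps r)}|\nabla h|^{1+s},
  \end{equation}
  where $c\in(0,1)$ depends only on $N$. If $\nabla h(z_j)=0$, then all these integrals vanish by \eqref{eq:schauder}. Otherwise we use the coordinates at $z_j$, divide lengths by $\eps r$, and divide $h$ and $h'$ by $\eps r|\nabla h(z_j)|$. By \eqref{eq:schauder} the rescaled $h$ differs from $x_N$ by $O(\eps^{1/2})$ in $C^1$ within $B(0,2)$. This gives the second inequality.

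  Now take any sequence of such configurations with $\eps\to0$. The rescaled boundaries of $D'$ converge in $C^2$ to the graph of $b$ within $B(0,1)$. By Schauder estimates a subsequence of the rescaled $h'$ converges, locally in $C^1$ up to that graph, to a function satisfying the hypotheses of Lemma~\ref{lem:bump}. The rescaled integral over $\Gamma_j$ tends to $|Q|$. So the first inequality cannot fail along such a sequence, which proves \eqref{eq:patch}.

  Outside the patches the two boundaries coincide, and there $|\nabla h'|\leq|\nabla h|$ because $0\leq h'\leq h$. The balls $B(z_j,2\eps r)$ cover $\partial D$. Summing over $j$ gives the lemma with $\vartheta=1-c(1-\theta)/2$.
\end{proof}

\begin{proposition}[The refuge]
  \label{prop:refuge}
  There are $\tau>0$ and a compact set $F\subseteq\bar B(0,1)$ with non-empty interior such that \eqref{eq:thick} holds and
  \begin{equation}
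    \label{eq:decay}
    \int_{\{\dist(x,\partial F)<\rho\}}\varphi^{1+s}\,dx\leq C\rho^{2+s+\tau}\|\varphi\|_2^{1+s}
  \end{equation}
  for all $0<\rho\leq1$ and $0\leq\varphi\in\NN$.
\end{proposition}
\begin{proof}
  Let $D_0:=B(0,1)$ and $B:=B(0,R)$. We choose $R<1$ so close to one that the first Dirichlet eigenvalue $\Lambda$ of $B$ is smaller than that of $D_0\setminus\bar B$. Then $\Delta+\Lambda$ satisfies the maximum principle on open subsets of $D_0\setminus\bar B$. Take $\eps$ and $\vartheta$ from Lemma~\ref{lem:step}, and $r_0\leq(1-R)/4$ such that $D_0$ is $r_0$-regular. Define
  \begin{equation*}
    D_{n+1}:=D_n',\qquad r_n:=\gamma^nr_0,\qquad F:=\bigcap_n\bar D_n ,
  \end{equation*}
  where the step from $D_n$ is taken with $r=r_n$.

  Every point of $\bar D_k\setminus D_{k+1}$ is within $\eps r_k$ of $\partial D_k$. Summing a geometric series, all points of $D_n$ at distance more than $2\eps r_n$ from $\partial D_n$ are interior to $F$. Hence $B\subseteq F$, and $\partial F$ lies within $2\eps r_n$ of $\partial D_n$. As $F\subseteq\bar D_n$ and $D_n$ is $r_n$-regular, \eqref{eq:thick} holds for $r=r_n$, and then for all $r\leq1$.

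  Let $h_n$ solve $\Delta h_n+\Lambda h_n=0$ in $D_n\setminus\bar B$ with $h_n=1$ on $\partial B$ and $h_n=0$ on $\partial D_n$. Then $0\leq h_{n+1}\leq h_n$, and Lemma~\ref{lem:step} gives
  \begin{equation*}
    \int_{\partial D_n}|\nabla h_n|^{1+s}\,d\sigma\leq C\vartheta^n\leq Cr_n^\tau,\qquad\tau:=\frac{\log\vartheta}{\log\gamma}>0 .
  \end{equation*}
  Let $0\leq\varphi\in\NN$. As $B\subseteq F$ we have $\lambda^*\leq\Lambda$, so $\Delta\varphi+\Lambda\varphi\geq0$. Also $\varphi\in H_0^1(D_n)$, since $\varphi$ vanishes outside the smooth set $\bar D_n$. Hence $\varphi\leq\|\varphi\|_\infty h_n$ on $D_n\setminus\bar B$.

  Points within $r_n/8$ of $\partial F$ are within $r_n/4$ of $\partial D_n$. On the inner normal segment of length $r_n/4$ at $z\in\partial D_n$ we have $h_n\leq Cr_n|\nabla h_n(z)|$ by \eqref{eq:schauder}. Integrating along the normals proves \eqref{eq:decay} for $\rho=r_n/8$, and hence for all $\rho\leq1$.
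\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:snowflake}]
  Let $F$ be as in Proposition~\ref{prop:refuge}. We apply Lemma~\ref{lem:cover} to $\varphi=Pu_\lambda$ with $\rho_0:=M^{-1/(2+2\alpha)}$, and let $x_j$ and $r_j$ be the centres and radii from Subsection~\ref{sec:thick}. There are at most $C\rho_0^{-N}$ indices with $r_j=\rho_0$. They contribute at most $C\rho_0^{-2-2\alpha}=CM$ to the sum.

  If $r_j<\rho_0$, then by maximality the essential supremum of $\varphi$ on $B(x_j,20r_j)$ is at least $(2r_j)^{-\alpha}$. The local maximum principle and \eqref{eq:exponents} give
  \begin{equation*}
    r_j^{N-2-2\alpha}=r_j^{-2-s}\,r_j^{N-\alpha(1+s)}\leq Cr_j^{-2-s}\int_{B(x_j,40r_j)}\varphi^{1+s}\,dx .
  \end{equation*}
  The balls $B(x_j,40r_j)$ with $\rho/2<r_j\leq\rho$ have bounded overlap. By \eqref{eq:decay} these indices contribute at most $C\rho^\tau M^{1+s}$. We sum over $\rho=2^{-k}\rho_0$ and use Theorem~\ref{thm:main}(iii) to obtain
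  \begin{equation*}
    \delta M^2\leq C\bigl(M+\rho_0^\tau M^{1+s}\bigr)\leq CM^{1+s'},\qquad
    s':=\max\Bigl\{0,s-\frac\tau{2+2\alpha}\Bigr\}<s .
  \end{equation*}
  The theorem follows with $\kappa=1/(1-s')$.
\end{proof}

\begin{remark}
  We do not claim that $N/(N-2)$ is the exact threshold in Theorem~\ref{thm:main}(iv). It corresponds to the Stein--Weiss exponent $s=(N-2)/(N-1)$. The same number occurs in the bound $N-1+(N-2)/(N-1)$ that Bishop proposed for the dimension of harmonic measure, and that bound has recently been shown not to be sharp \cite{drop}.
\end{remark}

\end{document}
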